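\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hamil}{\mathcal{H}_N}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sd}{sd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of strong replica symmetry for disordered log-concave Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random log-concave Gibbs measures on a high-dimensional cube. Barbier, Panchenko and S\'aenz showed that concentration of the perturbed free entropy forces all the multioverlaps of such a measure to concentrate. We give a short proof of their theorem, whose only external input is the Pr\'ekopa--Leindler inequality. It works at a fixed system size and gives an explicit rate. It needs neither exchangeability of the spins nor smoothness of the Hamiltonian, and it covers exactly the range of regularisation strengths for which the statement is true.

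\medskip
\noindent\emph{Keywords:} disordered systems, log-concave measures, multioverlaps, replica symmetry.
\end{abstract}

\section{Introduction}

A disordered spin system is called \emph{replica symmetric} when the overlap between two samples from its Gibbs measure concentrates. This is the usual starting point for computing a limiting free energy by the cavity or interpolation methods, and log-concavity is one of the few general mechanisms that produce it. The classical example is the Shcherbina--Tirozzi model, see \cite[Chapter 3]{Tal} and the recent work \cite{CCM}. When the interactions are sparse, the overlap no longer suffices and the free energy involves the \emph{multioverlaps} of arbitrarily many samples \cite{FL,PT,DM}. Their concentration with respect to both the Gibbs measure and the disorder is called \emph{strong replica symmetry}.

Barbier and Panchenko \cite{BP} established this property in optimal Bayesian inference, and Barbier, Panchenko and S\'aenz \cite{BPS} established it for general log-concave measures. The second result is our subject. The thermal fluctuations are immediately controlled by log-concavity, so the difficulty is in the disorder, about which one only knows that the free entropy concentrates. The proof in \cite{BPS} adds a countable family of Poisson perturbations with random strengths. It proves concentration of the perturbing energies, derives identities of the type found in \cite{DF}, and turns them into a decoupling lemma. It then passes to a subsequential Aldous--Hoover limit, recovers the multioverlaps by analyticity and a double induction, and finally removes the perturbation. We know of no other proof at this level of generality. For particular diluted models one can couple several replicas through a multioverlap and use convexity \cite[Section 6.7]{Tal}, \cite{BCS}. That method needs concentration of the free entropy of the \emph{coupled} system, which is not among the hypotheses of \cite{BPS}.

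Our proof runs as follows. Multiplying the Gibbs weight by $1-f(\sigma_i)$, at a uniformly chosen site $i$, changes the free entropy on average by
\[
\frac1N\sum_{i=1}^N\ln\big(1-\la f(\sigma_i)\ra\big)\,.
\]
By log-concavity, this increment hardly moves when the operation is repeated, even for a number of steps $M$ much larger than the fluctuations of the free entropy. It is therefore close to a difference of two free entropies divided by $M$, and so it concentrates. Its Taylor coefficients in $f$ are multiples of the thermal means of the multioverlaps, which thus concentrate too.

Several ingredients are borrowed. The idea of perturbing at randomly chosen sites comes from \cite{DF,BP,BPS}. Adding one factor at a time and expanding the logarithm into multioverlaps is standard for diluted spin glasses \cite{FL,PT}. Our concentration lemma is Maurey's argument \cite{Mau}, see also \cite{BL} and \cite[Theorem 3.1.4]{Tal}. The stability estimate we draw from it is a simple case of the link between exponential moments and transport inequalities \cite{BG}, and is a site-by-site counterpart of \cite[Proposition 2]{BPS}. In that paper stability is used last, to remove the perturbation. The simplification comes from using it first, to compute the perturbed free entropy itself. The identities, the decoupling, the limiting representation and the induction then become unnecessary.

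\paragraph{Organisation of the paper.} Section \ref{sec:setting} describes the model and states the results. Section \ref{sec:intermediate} introduces the perturbation and the two estimates on which the argument rests. Section \ref{sec:technical} derives what we need about log-concave measures. Section \ref{sec:proofs} contains the proofs, and that of the main theorem is complete at the end of Section \ref{sec:proof_main}.

\section{Setting and main results}\label{sec:setting}

We mostly keep the notation of \cite{BPS}. The \emph{spins} form a vector $\sigma=(\sigma_1,\dots,\sigma_N)$ in $\Sigma_N:=[-1,1]^N$, and the \emph{disorder} $J$ is an arbitrary collection of random variables. The \emph{Hamiltonian} $\hamil(\sigma\mid J)$ is measurable in $J$ and, for almost every $J$, continuous and concave in $\sigma$. The symbols $\E$ and $\Var$ refer to $J$, and $\|\cdot\|$ is the Euclidean norm.

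\paragraph{Gaussian regularisation.} Let $\eps_N>0$ satisfy $N\eps_N\to+\infty$. The regularised Gibbs measure is the probability measure on $\Sigma_N$ with density proportional to $\exp\phi_N$, where
\[
\phi_N(\sigma):=\hamil(\sigma\mid J)-\frac{\eps_N}{2}\|\sigma\|^2\,.
\]
Given $J$, independent samples $\sigma^1,\sigma^2,\dots$ from it are called \emph{replicas}, and $\la\,\cdot\,\ra_0$ is the average over them. We do not require $\eps_N\to0$. A Hamiltonian whose Hessian is at most $-\eps_N\mathbb{I}$ already has the form of $\phi_N$, so the results apply to it with nothing added.

\paragraph{Perturbed free entropy variance.} For a non-random continuous function $V$ on $\Sigma_N$, and a sequence $s_N>0$, set
\[
F_N^{(V)}:=\ln\int_{\Sigma_N}e^{\phi_N(\sigma)+V(\sigma)}\,d\sigma\,,\qquad
v_N:=\sup_{\|V\|_\infty\le s_N}\Var F_N^{(V)}\,.
\]

\paragraph{Multioverlaps.} Let $K_n$ be the set of $n$-tuples of positive integers. For $k\in K_n$, the multioverlap and its thermal mean are
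\begin{equation}\label{eq:mo}
R^{(k)}:=\frac1N\sum_{i=1}^N\prod_{l=1}^n(\sigma_i^l)^{k_l}\,,\qquad
\la R^{(k)}\ra_0=\frac1N\sum_{i=1}^N\prod_{l=1}^n\la(\sigma_i)^{k_l}\ra_0\,.
\end{equation}

\subsection{Main results}

We begin with the thermal fluctuations. This bound is \cite[Theorem 1]{BPS}, and we reprove it to keep the argument self-contained.

\begin{theorem}[Thermal multioverlap concentration]\label{thm:thermal}
For every $n\ge1$ and $k\in K_n$, almost surely,
\[
\Big\la\big(R^{(k)}-\la R^{(k)}\ra_0\big)^2\Big\ra_0\le\frac{\|k\|^2}{N\eps_N}\,.
\]
\end{theorem}

The main result is \cite[Theorem 2]{BPS}, together with a bound at finite $N$.

\begin{theorem}[Strong replica symmetry]\label{thm:main}
Let $n\ge1$, $k\in K_n$ and $c_n:=n^n/(n-1)!$. For every integer $M$ with $1\le M\le s_N$,
\begin{equation}\label{eq:rate}
\E\Big\la\big(R^{(k)}-\E\la R^{(k)}\ra_0\big)^2\Big\ra_0
\le\frac{\|k\|^2}{N\eps_N}+16c_n^2\|k\|^2\bigg(\frac{v_N^{1/2}}{M}+\sqrt{\frac{M}{N\eps_N}}\bigg)^{2/(n+1)}.
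\end{equation}
In particular, suppose that $s_N\to+\infty$ and $v_N^{1/2}/s_N\to0$, and that the regularisation satisfies
\begin{equation}\label{eq:scale}
\liminf_{N\to+\infty}\frac{N\eps_N}{s_N}>0\,.
\end{equation}
Then, for all $n\ge1$ and $k\in K_n$,
\begin{equation}\label{eq:srs}
\E\Big\la\big(R^{(k)}-\E\la R^{(k)}\ra_0\big)^2\Big\ra_0\xrightarrow{N\to+\infty}0\,.
\end{equation}
\end{theorem}

For example, if $\eps_N$ is bounded below, $s_N\ge N^{2/3}$ and $v_N=\mathcal{O}(N)$, the choice $M=\lfloor N^{2/3}\rfloor$ makes \eqref{eq:rate} of order $N^{-1/(3n+3)}$. We have not tried to optimise this exponent.

\paragraph{Remark concerning the regularisation strength.} Condition \eqref{eq:scale} is not written in the statement of \cite[Theorem 2]{BPS}. However, the proof given there fixes $\eps_N=(s_N/N)^{1/3}$, with $s_N/N\to0$ (see Section 5.3 of that paper). For this choice $N\eps_N/s_N\to+\infty$, so Theorem \ref{thm:main} contains their result. In fact \eqref{eq:scale} holds for every pair of sequences for which the statement is true, as the next proposition shows.

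\begin{proposition}[Necessity of the condition on the regularisation]\label{prop:sharp}
Let $s_N$ and $N\eps_N$ tend to $+\infty$, and suppose that \eqref{eq:scale} fails. Then there are smooth concave Hamiltonians, invariant under permutations of the spins, such that $v_N^{1/2}/s_N\to0$ but \eqref{eq:srs} fails for the magnetisation $R^{(1)}$.
\end{proposition}

Exchangeability is needed only to translate Theorem \ref{thm:main} into a statement about individual spins. The following recovers \cite[Corollaries 2 and 3]{BPS}.

\begin{corollary}[Asymptotic independence and distribution of the spins]\label{cor:spins}
Assume the hypotheses leading to \eqref{eq:srs}, and that the law of the random function $\hamil(\,\cdot\mid J)$ is invariant under permutations of the spins. Then, for all continuous $h_1,\dots,h_r:[-1,1]^n\to\R$,
\begin{equation}\label{eq:indep}
\E\Big\la\prod_{j=1}^r h_j(\sigma_j^1,\dots,\sigma_j^n)\Big\ra_0-\prod_{j=1}^r\E\big\la h_j(\sigma_j^1,\dots,\sigma_j^n)\big\ra_0\xrightarrow{N\to+\infty}0\,.
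\end{equation}
Moreover, every subsequential limit in distribution of $(\sigma_i^l)_{i,l\ge1}$ has the following form. Probability measures $(\mu_i)_{i\ge1}$ on $[-1,1]$ are drawn independently from a non-random law $\nu$ and, given them, the entries are independent, with entry $(i,l)$ distributed according to $\mu_i$.
\end{corollary}

\section{Intermediate results for the perturbed model}\label{sec:intermediate}

For a continuous $V$, write $\la\,\cdot\,\ra_V:=\la\,\cdot\;e^V\ra_0/\la e^V\ra_0$ for the perturbed Gibbs mean of a function of one replica. Our first estimate says that a perturbation of size $o(N\eps_N)$ leaves most one-spin marginals almost unchanged. The perturbation need not be concave.

\begin{proposition}[Stability of the marginals]\label{prop:stab}
Let $L,M>0$. If $f:[-1,1]\to\R$ is $L$-Lipschitz and $\|V\|_\infty\le M$, then almost surely
\[
\frac1N\sum_{i=1}^N\big|\la f(\sigma_i)\ra_V-\la f(\sigma_i)\ra_0\big|\le3L\sqrt{\frac{M}{N\eps_N}}\,.
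\]
\end{proposition}

\paragraph{Random site perturbation.} Let $f:[-1,1]\to[-1/2,1/2]$ be continuous. Let $U_1,U_2,\dots$ be independent uniform indices in $\{1,\dots,N\}$, independent of $J$, and let $\E_U$ be the average over them. Define
\begin{equation}\label{eq:pert}
V_j(\sigma):=\sum_{r=1}^j\ln\big(1-f(\sigma_{U_r})\big)\,,\qquad
\Psi_V(f):=\frac1N\sum_{i=1}^N\ln\big(1-\la f(\sigma_i)\ra_V\big)\,.
\end{equation}
Thus $V_0=0$ and $\|V_j\|_\infty\le j$. As we will see, $\Psi_{V_j}(f)$ is the mean increment of the free entropy from $V_j$ to $V_{j+1}$. Our second estimate shows that the first increment, which involves only the unperturbed model, concentrates. We write $\sd X:=(\Var X)^{1/2}$.

\begin{proposition}[Concentration of the free entropy increment]\label{prop:incr}
If $f:[-1,1]\to[-1/2,1/2]$ is $L$-Lipschitz and $M$ is an integer with $1\le M\le s_N$, then
\[
\sd\Psi_0(f)\le\frac{2v_N^{1/2}}{M}+6L\sqrt{\frac{M}{N\eps_N}}\,.
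\]
\end{proposition}

The proof uses the variance of $F_N^{(V)}$ only for $V=0$ and $V=V_M$, so the supremum defining $v_N$ could be restricted to these functions. An analogous remark is made in \cite{BPS} for the Poisson perturbation, which we do not consider here.

\section{Technical background}\label{sec:technical}

We use the midpoint case of a classical inequality \cite{Lei,Pre}.

\begin{theorem}[Pr\'ekopa--Leindler inequality]\label{thm:PL}
Let $u,v,w:\R^d\to[0,+\infty)$ be integrable, with $u(x)v(y)\le w\big(\frac{x+y}{2}\big)^2$ for all $x,y\in\R^d$. Then $\int u\int v\le\big(\int w\big)^2$.
\end{theorem}

Log-concavity enters our argument only through the following well-known consequence.

\begin{lemma}[Concentration of Lipschitz functions]\label{lem:conc}
Let $\eps>0$, and let $\phi$ be a continuous function on $[-1,1]^d$ such that $\phi+\frac\eps2\|\cdot\|^2$ is concave. Let $\la\,\cdot\,\ra$ be the mean for the probability density proportional to $e^\phi$. Then every $L$-Lipschitz function $g$ on $[-1,1]^d$ satisfies
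\[
\la e^{g}\ra\la e^{-g}\ra\le e^{L^2/\eps}\qquad\mbox{and}\qquad\la g^2\ra-\la g\ra^2\le\frac{L^2}{\eps}\,.
\]
\end{lemma}

\begin{proof}
For $x,y$ in the cube, the hypotheses give
\[
\phi(x)+\phi(y)\le2\phi\Big(\frac{x+y}2\Big)-\frac\eps4\|x-y\|^2\,,\qquad
g(x)-g(y)\le L\|x-y\|\le\frac\eps4\|x-y\|^2+\frac{L^2}{\eps}\,.
\]
Adding these shows that Theorem \ref{thm:PL} applies to $u=e^{\phi+g}$, $v=e^{\phi-g}$ and $w=e^{\phi+L^2/(2\eps)}$, all extended by zero outside the cube. This proves the first bound. For the second, apply the first to $tg$ and compare the terms of order $t^2$ as $t\to0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We will use repeatedly that $\sd$ is a seminorm, and that $\sd X\le c$ whenever $|X|\le c$ almost surely.

\subsection{Proof of Theorem \ref{thm:thermal}}

Since $|\partial R^{(k)}/\partial\sigma_i^l|\le k_l/N$, the function $R^{(k)}$ is $(\|k\|/\sqrt N)$-Lipschitz on $\Sigma_N^n$. Apply the second bound of Lemma \ref{lem:conc} with $\phi=\sum_{l=1}^n\phi_N(\sigma^l)$ and $\eps=\eps_N$. \qed

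\subsection{Proof of the stability of the marginals [Proposition \ref{prop:stab}]}

Fix $J$. Choose signs $a_i\in\{-1,1\}$ so that the quantity to be bounded equals $\la g\ra_V-\la g\ra_0$, where $g(\sigma):=N^{-1}\sum_{i}a_if(\sigma_i)$. This function is $(L/\sqrt N)$-Lipschitz. For $t>0$, Jensen's inequality, the bound $e^V/\la e^V\ra_0\le e^{2M}$ and Lemma \ref{lem:conc} give in turn
\[
t\big(\la g\ra_V-\la g\ra_0\big)
\le\ln\big(\la e^{tg}\ra_V\la e^{-tg}\ra_0\big)
\le2M+\ln\big(\la e^{tg}\ra_0\la e^{-tg}\ra_0\big)
\le2M+\frac{t^2L^2}{N\eps_N}\,.
\]
Take $t=\sqrt{MN\eps_N}/L$. \qed

\subsection{Proof of the concentration of the increment [Proposition \ref{prop:incr}]}

By \eqref{eq:pert},
\[
F_N^{(V_{j+1})}-F_N^{(V_j)}=\ln\big(1-\la f(\sigma_{U_{j+1}})\ra_{V_j}\big)\,.
\]
As $V_j$ does not depend on $U_{j+1}$, the average of the right-hand side over $U_{j+1}$ is $\Psi_{V_j}(f)$. Summing over $j$,
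\[
\E_UF_N^{(V_M)}-F_N^{(0)}=\sum_{j=0}^{M-1}\E_U\Psi_{V_j}(f)\,.
\]
Here $\|V_j\|_\infty\le M$, and $y\mapsto\ln(1-y)$ is $2$-Lipschitz on $[-1/2,1/2]$. By Proposition \ref{prop:stab}, each $\Psi_{V_j}(f)$ is thus within $6L\sqrt{M/(N\eps_N)}$ of $\Psi_0(f)$. Hence, almost surely,
\begin{equation}\label{eq:key}
\bigg|\Psi_0(f)-\frac{\E_UF_N^{(V_M)}-F_N^{(0)}}{M}\bigg|\le6L\sqrt{\frac{M}{N\eps_N}}\,.
\end{equation}
For each value of $(U_1,\dots,U_M)$, the function $V_M$ is continuous, does not depend on $J$, and is bounded in absolute value by $M\le s_N$. So $\sd F_N^{(V_M)}\le v_N^{1/2}$, and the same bound holds for the finite average $\E_UF_N^{(V_M)}$. Also $\sd F_N^{(0)}\le v_N^{1/2}$. The result now follows from \eqref{eq:key}. \qed

\subsection{Proof of strong replica symmetry [Theorem \ref{thm:main}]}\label{sec:proof_main}

Set $\rho:=v_N^{1/2}/M+\sqrt{M/(N\eps_N)}$. For $0<\delta\le1/2$ and $\eta\in\{-1,1\}^n$, let
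\[
f_\eta(x):=\frac\delta n\sum_{l=1}^n\eta_l\,x^{k_l}\,.
\]
Then $|f_\eta|\le\delta$ and $f_\eta$ is $(\|k\|/2)$-Lipschitz, so Proposition \ref{prop:incr} gives $\sd\Psi_0(f_\eta)\le3\|k\|\rho$.

We extract the multioverlap by polarisation. Let $\E_\eta$ be the uniform average over $\eta$. For real numbers $m_1,\dots,m_n$,
\[
\E_\eta\Big[\eta_1\cdots\eta_n\Big(\sum_{l=1}^n\eta_lm_l\Big)^p\Big]=
\begin{cases}0&\mbox{if }p<n\,,\\ n!\,m_1\cdots m_n&\mbox{if }p=n\,,\end{cases}
\]
because a term of the expanded power contributes only if it contains every $\eta_l$. Moreover, $|\ln(1-y)+\sum_{p=1}^ny^p/p|\le\delta^{n+1}$ for $|y|\le\delta$. Use these two facts with $m_l=\la(\sigma_i)^{k_l}\ra_0$ and $y=\la f_\eta(\sigma_i)\ra_0$, and average over $i$. In view of \eqref{eq:mo}, we obtain
\[
\Big|\E_\eta\big[\eta_1\cdots\eta_n\Psi_0(f_\eta)\big]+\frac{\delta^n}{c_n}\la R^{(k)}\ra_0\Big|\le\delta^{n+1}\,,
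\]
and therefore $\sd\la R^{(k)}\ra_0\le c_n\big(\delta+3\|k\|\rho\,\delta^{-n}\big)$. If $\rho^{1/(n+1)}\le1/2$, we take this number as $\delta$ and get
\[
\sd\la R^{(k)}\ra_0\le4c_n\|k\|\,\rho^{1/(n+1)}\,.
\]
Otherwise the same bound holds because $|R^{(k)}|\le1$. The left-hand side of \eqref{eq:rate} is the sum of $\Var\la R^{(k)}\ra_0$ and the mean thermal variance, so \eqref{eq:rate} follows from Theorem \ref{thm:thermal}.

To deduce \eqref{eq:srs}, take $M:=\big\lceil(s_N(1+v_N^{1/2}))^{1/2}\big\rceil$. Then $v_N^{1/2}/M\to0$ and $M/s_N\to0$. In particular $M\le s_N$ for large $N$, and $M/(N\eps_N)\to0$ by \eqref{eq:scale}. The right-hand side of \eqref{eq:rate} thus tends to zero. \qed

\subsection{Proof of Proposition \ref{prop:sharp} and Corollary \ref{cor:spins}}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Put $b_N:=N\eps_N$ and choose a subsequence along which $b_N/s_N\to0$. Off this subsequence take $\hamil=0$, so that $v_N=0$. On it, let $J$ be a uniform random sign, write $m:=R^{(1)}=N^{-1}\sum_i\sigma_i$ and $\mathbf 1:=(1,\dots,1)$, and take
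\[
\hamil(\sigma\mid J):=b_NJm-B\|\sigma-m\mathbf 1\|^2\,,
\]
with $B=B_N>0$ to be chosen. This function is smooth, concave and permutation invariant. Flipping $J$ changes any $F_N^{(V)}$ by at most $2b_N$, so $v_N^{1/2}\le b_N=o(s_N)$ whatever the value of $B$.

Write $\sigma=m\mathbf 1+B^{-1/2}y$ with $y\perp\mathbf 1$. Under $\la\,\cdot\,\ra_0$, the pair $(m,y)$ has density proportional to
\[
\exp\Big(-\frac{b_N}2(m-J)^2-\Big(1+\frac{\eps_N}{2B}\Big)\|y\|^2\Big)
\]
on the set where $m\mathbf 1+B^{-1/2}y\in\Sigma_N$. Let $B\to+\infty$ with $N$ fixed. By dominated convergence, the law of $1-Jm$ tends to that of a centred Gaussian of variance $1/b_N$ conditioned to lie in $[0,2]$, whose mean is at most $b_N^{-1/2}$. We can thus choose $B_N$ so that $J\la m\ra_0\ge1-2b_N^{-1/2}$ for both values of $J$. Then $\Var\la m\ra_0\to1$ along the subsequence, and \eqref{eq:srs} fails.
\end{proof}

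\begin{proof}[Proof of Corollary \ref{cor:spins}]
This deduction is standard, see for instance \cite[Section 2.1]{BCS}. By uniform approximation and multilinearity, it suffices to prove \eqref{eq:indep} when each $h_j$ is a monomial. Then $Q_j:=N^{-1}\sum_ih_j(\sigma_i^1,\dots,\sigma_i^n)$ is either $1$ or, after relabelling the replicas, a multioverlap. A fraction $\mathcal O(1/N)$ of the $r$-tuples of sites contain a repetition, so by exchangeability the left-hand side of \eqref{eq:indep} equals
\[
\E\la Q_1\cdots Q_r\ra_0-\prod_{j=1}^r\E\la Q_j\ra_0+\mathcal O(1/N)\,.
\]
This tends to zero by \eqref{eq:srs}, since $|Q_j|\le1$. In any subsequential limit, the rows $(\sigma_i^l)_{l\ge1}$, $i\ge1$, are therefore independent, and they have the same law. Each row is exchangeable in $l$, so by de Finetti's theorem this law is $\int\mu^{\otimes\infty}\,\nu(d\mu)$ for some $\nu$. This is the stated description.
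\end{proof}

\end{document}
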